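\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\upto}{{\upharpoonright}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lsw}{\leq^c_{sW}}
\newcommand{\lw}{\leq^c_{W}}
\newcommand{\la}{\leq_{\mathbf{a}}}
\newcommand{\lm}{\leq_{\mathbf{m}}}
\newcommand{\lT}{\leq_{\mathbf{T}}}
\newcommand{\ADp}{\mathsf{AD}^+}

\title[Reducibilities without parallelization]{Topological reducibilities without parallelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

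\begin{document}

\begin{abstract}
Kihara proved under determinacy that the topological many-one degrees of real-valued functions are semi-well-ordered, and that the continuous Weihrauch degrees of parallelizable single-valued functions are well-ordered.
We determine what remains when parallelizability is dropped.
For a separable metrizable space $Y$, continuous (strong) Weihrauch reducibility on the Borel functions $\om^\om\to Y$ is a better-quasi-order if $Y$ is discrete; otherwise it contains a copy of every analytic quasi-order, already on Baire-one functions.
In particular, Carroy's continuous reducibility is not a well-quasi-order on Borel functions.
We also show that real-valued functions are better-quasi-ordered by a reducibility which is strictly finer than both of Kihara's orders.
The positive results hold for Borel functions in $\mathsf{ZFC}$, and for all functions under $\ADp$.
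\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Wadge reducibility arranges the subsets of Baire space in a well-founded hierarchy, and one would like to have a comparable hierarchy for functions.
Day-Downey-Westrick \cite{DDW} introduced topological versions $\lm$ and $\lT$ of many-one and Turing reducibility for real-valued functions.
Kihara \cite{Kih} showed under $\mathsf{AD}$ that the $\mathbf{m}$-degrees form a semi-well-order of length $\Theta$, and that the $\mathbf{T}$-degrees form a well-order of the same length.
The second result says that the continuous Weihrauch degrees of {\em parallelizable} single-valued functions are well-ordered.

Both orders are coarse.
An $\mathbf{m}$-reduction recovers only one bit of information about $f(x)$ from a query to $g$, and a $\mathbf{T}$-reduction may make infinitely many queries.
We ask how much structure survives when a single query has to recover the value $f(x)$, either approximately or exactly.
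We begin with the approximate version.

\begin{definition}\label{def:a}
For $f,g\colon\om^\om\to\mathbb{R}$, we write $f\la g$ if for all rationals $p<q$ and every $\ep>0$ there are rationals $r<s$, a number $\delta>0$ and a continuous $\theta\colon\om^\om\to\om^\om$ such that, for all $x,y\in\om^\om$,
\begin{enumerate}
\item[(A1)] $f(x)\leq p$ implies $g(\theta(x))\leq r$, and $f(x)\geq q$ implies $g(\theta(x))\geq s$;
\item[(A2)] $|g(\theta(x))-g(\theta(y))|<\delta$ implies $|f(x)-f(y)|<\ep$.
\end{enumerate}
\end{definition}

Condition (A1) alone is the definition of $f\lm g$.
Condition (A2) asks that the same query also determine $f(x)$ up to $\ep$.
The quasi-order $\la$ is strictly finer than both $\lm$ and $\lT$, and it has antichains of every finite size (Observation \ref{obs:a}).
So it is not a semi-well-order, but it is a better-quasi-order (bqo).

\begin{theorem}\label{thm:real}
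The Borel functions $\om^\om\to\mathbb{R}$ are better-quasi-ordered by $\la$.
Under $\ADp$, the relation $\la$ is a bqo of height $\Theta$ on all functions $\om^\om\to\mathbb{R}$.
\end{theorem}

A quasi-order which contains a bqo is again a bqo, so this strengthens the well-foundedness part of both of Kihara's theorems, with $\ADp$ in place of $\mathsf{AD}$.

We now turn to exact recovery.
A function $f$ is {\em continuously strongly Weihrauch reducible} to $g$, written $f\lsw g$, if $f=\tau\circ g\circ\theta$ for a continuous $\theta$ and a continuous $\tau$ defined on the range of $g\circ\theta$.
It is {\em continuously Weihrauch reducible} to $g$, written $f\lw g$, if $f(x)=K(x,g(\theta(x)))$ for a continuous $\theta$ and a continuous $K$ defined on the graph of $g\circ\theta$.
Clearly $f\lsw g$ implies $f\lw g$.
The relation $f\lT g$ means $f\lsw\widehat{g}$, where $\widehat{g}((x_n)_{n})=(g(x_n))_{n}$ is the parallelization of $g$.

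Carroy \cite{Car} proposed $\lsw$ as a Wadge-like order for Borel functions, and began the study of whether it is a well-quasi-order.
Besides Kihara's theorem, the main known results are the following.
\begin{itemize}
\item Carroy-Pequignot \cite{CP} proved that $\lsw$ is a bqo on the {\em continuous} functions from an analytic zero-dimensional space to a separable metrizable space.
\item By van Engelen-Miller-Steel \cite{EMS}, the Wadge degrees of Borel functions into a bqo form a bqo. Hence $\lsw$ is a bqo on the Borel functions into a fixed finite set; see \cite{KM,Sel} for descriptions of such degrees. Their theorem does not apply to $\om$-valued functions, since an infinite antichain is not a bqo.
\end{itemize}

We settle the problem for Borel functions into an arbitrary separable metrizable space, by the following two theorems.

\begin{theorem}\label{thm:discrete}
The Borel functions $\om^\om\to\om$ are better-quasi-ordered by $\lsw$, and hence by $\lw$.
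Under $\ADp$, so are all functions $\om^\om\to\om$.
\end{theorem}

\begin{theorem}\label{thm:wild}
For every analytic quasi-order $R$ on a Polish space $Z$, there are Baire-one functions $f_z\colon2^\om\to\om+1$, for $z\in Z$, such that
\[z\mathrel{R}z'\iff f_z\lsw f_{z'}\iff f_z\lw f_{z'}.\]
\end{theorem}

\begin{cor}\label{cor:dichotomy}
Let $Y$ be a separable metrizable space, and order the Borel functions $\om^\om\to Y$ by either $\lsw$ or $\lw$.
The following are equivalent:
{\rm(1)} $Y$ is discrete;
{\rm(2)} the order is a bqo;
{\rm(3)} it is well-founded on the Baire-one functions;
{\rm(4)} it has no infinite antichain of Baire-one functions.
\end{cor}

Thus, for a non-discrete codomain, even the well-foundedness in Kihara's theorem fails without parallelizability, and the Carroy-Pequignot theorem does not extend to the first Baire class.
It also follows that Theorem \ref{thm:real} becomes false if one $\theta$ is required to satisfy (A2) for all $\ep$, since such a $\theta$ witnesses $f\lsw g$.
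A dichotomy of a similar shape was obtained by Carroy-Pequignot-Vidny\'anszky \cite{CPV} for a different order, topological embeddability between continuous functions.
Like them, we start from a complete analytic quasi-order of Louveau-Rosendal \cite{LR}.

Theorems \ref{thm:real} and \ref{thm:discrete} are proved in Section \ref{sec:bqo} by composing winning strategies, as in the Martin-Monk argument and in \cite{EMS}.
The difficulty is that these strategies now depend on the outer reduction $\tau$.
The main new tool, Theorem \ref{thm:coh}, removes this circularity.
Theorem \ref{thm:wild} is proved in Section \ref{sec:wild}, which is independent of Sections \ref{sec:coh} and \ref{sec:bqo}.
We do not know whether $\mathsf{AD}$ can replace $\ADp$ in our theorems, and we do not give an explicit description of the $\mathbf{a}$-degrees.

\subsection{Conventions and notations}

We work in $\mathsf{ZFC}$, except that ``under $\ADp$'' refers to $\mathsf{ZF}+\mathsf{DC}+\ADp$.
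This theory holds in $L(\mathbb{R})$ whenever $\mathsf{AD}$ does (see \cite{Lar}).
As usual, $\Theta$ is the supremum of the ordinals onto which $\om^\om$ can be mapped.

We write $\sigma\preceq x$ if $\sigma$ is an initial segment of $x$, and $\sigma\prec x$ if it is a proper one.
The length of $\sigma$ is $|\sigma|$, and $[\sigma]=\{x\in\om^\om:\sigma\prec x\}$.
The space $\om+1=\om\cup\{\infty\}$ is a convergent sequence with its limit.
A function is {\em Baire-one} if preimages of open sets are $F_\sigma$.

Every nonempty closed subset of $\om^\om$ is a retract of $\om^\om$ \cite[2.8]{Kec}, and composing a function with a retraction onto its domain does not change its degree.
So it makes no difference whether our functions are defined on $\om^\om$ or on nonempty closed subsets of it, such as $2^\om$.
A function on an arbitrary Polish space can be treated as in \cite{Kih}, by composing it with a total admissible representation.

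\subsection{Better-quasi-orders}

Let $[\om]^\om$ be the space of infinite subsets of $\om$, and put $X^-=X\setminus\{\min X\}$.
A map $X\mapsto q_X$ from $[\om]^\om$ to a quasi-order $Q$ is {\em bad} if it is locally constant and $q_X\not\leq q_{X^-}$ for all $X$.
If there is no bad map, then $Q$ is a {\em bqo}.
A bqo is well-founded and has no infinite antichain (see \cite{Peq}).
The next closure property is standard.

\begin{obs}\label{obs:dom}
Let $Q$ be a bqo and $R$ a quasi-order.
Suppose that each $a\in R$ is assigned a sequence $(q^a_n)_{n\in\om}$ in $Q$, and that $a\leq b$ whenever every $q^a_n$ is below some $q^b_{n'}$.
Then $R$ is a bqo.
\end{obs}

\begin{proof}
If $X\mapsto a_X$ is bad, let $n(X)$ be the least $n$ such that $q^{a_X}_n$ is below no $q^{a_{X^-}}_{n'}$.
Then $X\mapsto q^{a_X}_{n(X)}$ is bad.
\end{proof}

\section{A coherence theorem for the shift}\label{sec:coh}

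Fix $k\in\om$ and dense open sets $D_1,D_2,\ldots\subseteq\om^\om$, and put
\[D=[\id\upto k]\cap\bigcap_{l\geq1}D_l,\qquad\mathcal{P}=[\om]^\om\times D^\om.\]
For $w=(X,\tau_0,\tau_1,\dots)\in\mathcal{P}$, let $w^-=(X^-,\tau_1,\tau_2,\dots)$.

\begin{theorem}\label{thm:coh}
Let $c_0,\dots,c_{d-1}\colon\mathcal{P}\to\om$ be Borel functions or, under $\ADp$, arbitrary functions.
Then there is $w=(X,\tau_0,\tau_1,\dots)\in\mathcal{P}$ such that
\[c_e(w)=\tau_0(c_e(w^-))\quad\mbox{for all }e<d.\]
\end{theorem}

Note that $c_e(w)$ may depend on $\tau_0$.
We will construct a filter which makes the equation true almost surely, for all Borel functions at once.
The construction uses the continuum hypothesis, which is eliminated afterwards.

\subsection{Trees of ultrafilters}

Let $E=\om^{<\om}\times\om$.
A {\em column} is a nonempty finite sequence from $E$, and $M$ is the countable set of all columns.
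For a column $m$ of length at least $2$, let $m^-$ be $m$ without its first entry.
A {\em node} is a finite sequence $s=(m_0,m_1,\dots)$ with $m_l\in E^{l+1}$, and a {\em branch} is an infinite such sequence.
The {\em shift} of a nonempty node or a branch is $s^-=(m_1^-,m_2^-,\dots)$.
We write $s^{-i}$ and $m^{-i}$ for the $i$-fold iterates.
For a branch $z$ we have
\[z^-(l)=z(l+1)^-\quad\mbox{and}\quad z^-\upto l=(z\upto(l+1))^-.\]

Think of $z$ as a triangular array with columns $z(l)=((p_{0,l},j_{0,l}),\dots,(p_{l,l},j_{l,l}))$, so that the shift deletes row $0$.
Call $z$ {\em regular} if $|p_{0,0}|<|p_{1,1}|<\cdots$ and, for each $i$, the strings $p_{i,i}\prec p_{i,i+1}\prec\cdots$ form a chain whose union $\tau_i$ is in $D$.
In this case put
\[w(z)=(\{|p_{i,i}|:i\in\om\},\tau_0,\tau_1,\dots)\in\mathcal{P}.\]
The set of regular branches is Borel and closed under the shift, $w$ is continuous on it, and $w(z^-)=w(z)^-$.

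Suppose that for each node $s$ we are given an ultrafilter $U_s$ on $E^{|s|+1}$.
The family is {\em shift-invariant} if $U_\emptyset$ is nonprincipal and, for $s\neq\emptyset$, the map $m\mapsto m^-$ sends $U_s$ to $U_{s^-}$.
Then every $U_s$ is nonprincipal.
In this subsection we fix such a family.

A {\em system} is a family $\A=(A_s)_s$ with $A_s\in U_s$ for all nodes $s$.
A branch $z$ {\em obeys $\A$ above $s$} if $s\prec z$ and $z(l)\in A_{z\upto l}$ for all $l\geq|s|$.
A set $B$ of branches holds {\em almost surely} (a.s.) {\em above $s$} if, for some system $\A$, it contains every branch obeying $\A$ above $s$.
These sets form a proper filter.
We omit ``above $s$'' when $s=\emptyset$.

\begin{lemma}\label{lem:basic}~
\begin{enumerate}
\item Suppose that $B_t$ holds a.s.\ above $t$, for each node $t$. Then there is one system $\A$ such that, for each $t$, every branch obeying $\A$ above $t$ is in $B_t$.
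\item $B$ holds a.s.\ above $s$ if and only if it holds a.s.\ above $s\fr m$ for $U_s$-almost all $m$.
\item If $B$ holds a.s., then a.s.\ $z^{-i}\in B$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a witness $\A^t$ for each $t$, and put $A_s=\bigcap_{t\preceq s}A^t_s$.
In (2), the forward direction is clear, and the converse follows from (1) by shrinking $A_s$.
For (3), let $\A$ be a witness for $B$, and put
\[A'_s=\{m:m^{-i}\in A_{s^{-i}}\mbox{ for all }i\leq|s|\}.\]
By shift-invariance $A_s'\in U_s$.
If $z$ obeys $\A'$, then every $z^{-i}$ obeys $\A$.
\end{proof}

The next lemma is a form of the Ramsey theorem for ultrafilter trees (Louveau \cite{Lou}; see \cite[Chapter 7]{Tod}).
We include a proof because we will reuse it.

\begin{lemma}\label{lem:ramsey}
For every Borel set $B$ and every node $s$, either $B$ or its complement holds a.s.\ above $s$.
\end{lemma}

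\begin{proof}
Let $B$ be open, and call a node {\em negative} if $B$ does not hold a.s.\ above it.
By Lemma \ref{lem:basic} (2), if $t$ is negative, then so is $t\fr m$ for $U_t$-almost all $m$.
Hence, if $s$ is negative, then a.s.\ above $s$ all nodes $t$ with $s\preceq t\prec z$ are negative.
Such a branch $z$ is not in $B$, as $B$ is open.

It remains to treat a union $B=\bigcup_nB_n$ of sets which satisfy the lemma at every node.
By Lemma \ref{lem:basic} (1) there is a system $\A$ such that, whenever $z$ obeys $\A$ above $t$ and $n\leq|t|$,
\begin{equation}\label{eq:decide}
z\in B_n\iff B_n\mbox{ holds a.s.\ above }t.
\end{equation}
Let $O$ be the open set of all $z$ for which there are $t$ and $n\leq|t|$ such that $s\preceq t\prec z$ and $B_n$ holds a.s.\ above $t$.
Then $B$ and $O$ agree on the branches obeying $\A$ above $s$, so the open case applies.
\end{proof}

\begin{lemma}\label{lem:mono}
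Let $B$ be a Borel set which holds a.s., and let $\rho$ be a Borel map from $B$ to a countable well-ordered set.
Then a.s.\ $\rho(z)\leq\rho(z^-)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:ramsey}, a.s.\ $\rho(z)>\rho(z^-)$.
By Lemma \ref{lem:basic} (3), some branch then satisfies $\rho(z)>\rho(z^{-1})>\rho(z^{-2})>\cdots$.
\end{proof}

\subsection{Construction of the ultrafilters}\label{sec:construct}

In Sections \ref{sec:construct} and \ref{sec:borel} we assume $\mathsf{CH}$.

Let $H$ be the least set which includes $\om$ and contains every function from $M$ to $H$.
Its elements are well-founded decision trees, which read columns and return a natural number.
For $a\in\om$ and $m\in M$ we put $a(m)=a$.

The set $H$ has size $2^{\aleph_0}=\aleph_1$.
We fix a well-order $\leq_H$ of $H$ in which every element has countably many predecessors, $\om$ is an initial segment, and
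\[u(m)\leq_Hu\quad\mbox{for all }u\in H\mbox{ and }m\in M.\]
To obtain it, enumerate $H$ in type $\om_1$, and let $H_\alpha$ be the closure of $\om$ and the first $\alpha$ elements under the maps $u\mapsto u(m)$.
Each $H_\alpha$ is countable.
Compare elements first by the least $\alpha$ with $u\in H_\alpha$, then by set-theoretic rank, and then by the enumeration.

\begin{fact}[Hewitt-Marczewski-Pondiczery; see {\cite[2.3.15]{Eng}}]
A product of at most $2^{\aleph_0}$ countable discrete spaces is separable.
\end{fact}

Applying this to $\prod_{v\in H}\{u:u\leq_Hv\}$, we get maps $\varphi_j\colon H\to H$ for $j\in\om$, with $\varphi_0=\id$, which have the following property.
\begin{equation}\label{eq:dense}
\begin{minipage}{0.85\textwidth}
If $v_1,\dots,v_r$ are distinct and $u_i\leq_Hv_i$ for each $i$, then there is $j$ such that $\varphi_j(v_i)=u_i$ for each $i$.
\end{minipage}
\end{equation}

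Once $U_s$ has been defined, call $v,v'\in H$ {\em $s$-equivalent} if $v(m)=v'(m)$ for $U_s$-almost all $m$.
Let $R_s$ be the set of $\leq_H$-least members of the equivalence classes.
Then $\om\subseteq R_s$, and every function $E^{|s|+1}\to H$ agrees $U_s$-almost everywhere with a member of $R_s$.
The use of least representatives for making predictions is familiar from infinite hat puzzles (cf.~Hardin-Taylor \cite{HT}).

If $s$ is a nonempty node with last column $m$, and $(p,j)$ is the first entry of $m$, we put
\[p^s=p\quad\mbox{and}\quad\pi_s(v)=\varphi_j(v)(m)\quad(v\in H).\]

\begin{lemma}\label{lem:construct}
There is a shift-invariant family $(U_s)_s$ such that $U_\emptyset$ concentrates on the pairs $(\id\upto x,0)$ with $x\geq k$, and the following holds for each node $s\neq\emptyset$ and each $v\in R_{s^-}$.
For $U_s$-almost all $m$, if $(p,j)$ is the first entry of $m$ and $b=v(m^-)$, then
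\begin{enumerate}
\item[(a)] $p^s\prec p$ and $[p]\subseteq D_{|s|}$;
\item[(b)] if $\pi_s(v)\leq_Hb$, then $\varphi_j(b)=\pi_s(v)$;
\item[(c)] if $v\notin\om$ and $b,\pi_s(v)\in\om$, then $b<|p|$ and $p(b)=\pi_s(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_\emptyset$ be any nonprincipal ultrafilter concentrating on the given pairs.
We define $U_s$ by recursion on $|s|$, so $U_{s^-}$ and $R_{s^-}$ are already known.
It suffices to check the finite intersection property.
That is, given $A\in U_{s^-}$ and distinct $v_1,\dots,v_r\in R_{s^-}$, we need a column $m$ with $m^-\in A$ which satisfies (a)--(c) for each $v_i$.

Distinct members of $R_{s^-}$ differ almost everywhere, and $\om\subseteq R_{s^-}$.
So we can choose $m^-\in A$ such that the values $b_i=v_i(m^-)$ are distinct, and $b_i\notin\{0,\dots,|p^s|-1\}$ whenever $v_i\notin\om$.
By (\ref{eq:dense}), some $j$ satisfies (b) for all $i$.
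The requirements (c) concern distinct places outside the domain of $p^s$, so a proper extension of $p^s$ satisfies them all.
Since $D_{|s|}$ is dense and open, a further extension $p$ also satisfies (a).
\end{proof}

From now on we use this family.
Almost surely, $p_{0,0}=\id\upto x$ for some $x\geq k$, $|p_{0,0}|<|p_{1,1}|$, and (a) holds at every nonempty node of $z$.
By Lemma \ref{lem:basic} (3), the same is a.s.\ true of all $z^{-i}$.
Hence almost every branch is regular.

\subsection{Borel functions}\label{sec:borel}

Let $c$ be a Borel function from the set of branches to $\om$.
We first represent $c$ by decision trees.

\begin{lemma}\label{lem:read}
There are $u_s\in R_s$, for all nodes $s$, such that a.s.\ $u_{z\upto(l+1)}=u_{z\upto l}(z(l))$ for all $l$, and $u_{z\upto l}=c(z)$ for all large $l$.
\end{lemma}

\begin{proof}
Call a node $t$ {\em settled} if $c$ is a.s.\ constant above $t$, and in this case let $u_t$ be the constant.
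Take $\A$ as in (\ref{eq:decide}) for the sets $B_n=c^{-1}\{n\}$, and let $T$ be the tree of initial segments of branches obeying $\A$.
If $z$ obeys $\A$ and $l\geq c(z)$, then $z\upto l$ is settled and $u_{z\upto l}=c(z)$.
So the immediate successor relation is well-founded on the unsettled nodes of $T$.

For unsettled $t\notin T$ put $u_t=0$.
For unsettled $t\in T$, by recursion, let $u_t$ be the member of $R_t$ such that $u_t(m)=u_{t\fr m}$ for $U_t$-almost all $m$.
By Lemma \ref{lem:basic} (2), this equation also holds almost everywhere when $t$ is settled.
Shrinking the sets $A_t$ accordingly gives the required system.
\end{proof}

In particular, the sequence $(u_{z\upto l})_l$ is a.s.\ nonincreasing in $\leq_H$.

\begin{lemma}\label{lem:compare}
Almost surely, $u_{z\upto l}\leq_Hu_{z^-\upto l}$ for all $l$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:ramsey}, there is a.s.\ a least $l=\ell(z)$ for which the inequality fails.
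Put $\rho(z)=u_{z\upto\ell(z)}$.
By Lemma \ref{lem:mono}, a.s.\ $\ell(z)\leq\ell(z^-)$ and $\rho(z)\leq_H\rho(z^-)$.
But $(u_{z^-\upto l})_l$ is a.s.\ nonincreasing, so a.s.
\[\rho(z^-)=u_{z^-\upto\ell(z^-)}\leq_Hu_{z^-\upto\ell(z)}<_Hu_{z\upto\ell(z)}=\rho(z),\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:as}
Almost surely, $z$ is regular and $c(z)=\tau_0(c(z^-))$.
\end{prop}

\begin{proof}
Write $a_l=u_{z\upto l}$, $b_l=u_{z^-\upto l}$, and $(p_l,j_l)$ for the first entry of $z(l)$.
Almost surely, all of the following hold:
\begin{itemize}
\item $z$ is regular, both $z$ and $z^-$ are as in Lemma \ref{lem:read}, and $a_l\leq_Hb_l$ for all $l$;
\item $j_0=0$ and $p_0=\id\upto x$, where $x>u_\emptyset$ if $u_\emptyset\in\om$;
\item for each $l\geq1$, the column $z(l)$ satisfies (b) and (c) of Lemma \ref{lem:construct} for $s=z\upto l$ and $v=u_{s^-}=b_{l-1}$.
\end{itemize}
The last item imposes just one measure one condition at each node.
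Fix such a $z$, and note that $b_{l-1}(z(l)^-)=b_l$ for $l\geq1$.

We show by induction that $\varphi_{j_l}(b_l)=a_l$.
This is true for $l=0$, since $a_0=b_0=u_\emptyset$ and $\varphi_0=\id$.
For $l\geq1$, the induction hypothesis gives
\begin{equation}\label{eq:predict}
\pi_{z\upto l}(b_{l-1})=\varphi_{j_{l-1}}(b_{l-1})(z(l-1))=a_{l-1}(z(l-1))=a_l.
\end{equation}
As $a_l\leq_Hb_l$, condition (b) yields $\varphi_{j_l}(b_l)=a_l$.

Now let $l$ be least such that $b_l\in\om$.
Then $a_l\in\om$ too, because $a_l\leq_Hb_l$.
Both sequences are constant from $l$ on, so $a_l=c(z)$ and $b_l=c(z^-)$.
If $l=0$, then $\tau_0(b_0)=b_0=a_0$ by the choice of $p_0$.
If $l\geq1$, then $b_{l-1}\notin\om$, and so (c) and (\ref{eq:predict}) give $\tau_0(b_l)=p_l(b_l)=a_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh} for Borel functions]
Put $\tilde c_e(z)=c_e(w(z))$ if $z$ is regular, and $\tilde c_e(z)=0$ otherwise.
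Under $\mathsf{CH}$, some branch $z$ satisfies Proposition \ref{prop:as} for all $\tilde c_e$ with $e<d$, and then $w(z)$ is as required.
In general, collapse the continuum to $\om_1$ by countably closed forcing.
The extension satisfies $\mathsf{CH}$ and has the same reals, so the point $w$ found there belongs to the ground model and works there.
\end{proof}

\subsection{Arbitrary functions}

We use only the following consequences of $\ADp$.

\begin{fact}[see \cite{Lar}]\label{fact:adplus}
Assume $\ADp$.
Every well-orderable set of reals is countable.
Moreover, every set $A$ of reals is $\infty$-Borel: there are a set $S$ of ordinals and a formula $\chi$ such that $x\in A$ if and only if $L[S,x]\models\chi(S,x)$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:coh} under $\ADp$]
Define $\tilde c_e$ as above.
Take $S$ and $\chi$ such that
\[\tilde c_e(z)=a\iff L[S,z]\models\chi(S,z,e,a),\]
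where $S$ also codes the sequence $(D_l)_l$.
By the first part of Fact \ref{fact:adplus}, if $\mathcal{N}$ is an inner model of $\mathsf{ZFC}$ and $I\in\mathcal{N}$ is countable, then $I$ has only countably many subsets in $\mathcal{N}$.
So there is, in $V$, a generic extension $\mathcal{N}$ of $L[S]$ by the collapse of its continuum to its $\om_1$, and $\mathcal{N}\models\mathsf{ZFC}+\mathsf{CH}$.
Construct $(U_s)_s$ in $\mathcal{N}$.
From now on, all systems are taken from $\mathcal{N}$; there are countably many of them.

Call a branch {\em generic} if it obeys every system above some node.
Every system is obeyed by a generic branch, by diagonalization.
If $z$ is generic then so is $z^-$, by the proof of Lemma \ref{lem:basic} (3).

In $\mathcal{N}$, let $\mathbb{L}$ consist of the trees of initial segments of the branches obeying $\A$ above $s$, for all $\A$ and $s$, ordered by inclusion.
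We call $s$ the {\em stem} of the tree, and write $[T]$ for the set of branches of $T$.
Conditions with the same stem are compatible, so $\mathbb{L}$ is ccc.
For any branch $z$, the set $G_z=\{T\in\mathbb{L}:z\in[T]\}$ is a filter.
Following the argument of Judah-Shelah \cite{JS} for Laver forcing, we check that $G_z$ is $\mathcal{N}$-generic when $z$ is generic.

Let $\mathcal{D}\in\mathcal{N}$ be dense, and work in $\mathcal{N}$.
Let $W$ be the set of stems of members of $\mathcal{D}$, and choose $T_t\in\mathcal{D}$ with stem $t$ for each $t\in W$.
For a node $s$, let $O_s$ be the open set of branches which extend some $t\in W$ with $s\preceq t$.
By density, no condition with stem $s$ avoids $O_s$, so $O_s$ holds a.s.\ above $s$ by Lemma \ref{lem:ramsey}.
By Lemma \ref{lem:basic} (1), there is a system $\A$ such that every branch obeying $\A$ above a node $s$ is in $O_s$, and is in $[T_s]$ if $s\in W$.
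This is a $\mathbf{\Pi}^1_1$ statement, so it is true in $V$.
A generic $z$ obeys $\A$ above some $s$, and hence above some $t\in W$.
Thus $T_t\in G_z$, as desired.

In $\mathcal{N}$, choose for each $e$ and $a$ a maximal antichain of conditions deciding ``$L[S,\dot z]\models\chi(S,\dot z,e,a)$''.
Let $B_{e,a}$ be the union of the sets $[T]$, over those $T$ in the antichain which force this statement.
By the ccc, $B_{e,a}$ is a Borel set coded in $\mathcal{N}$.
For generic $z$, we have $z\in B_{e,a}$ if and only if $\tilde c_e(z)=a$.
Let $c'_e(z)$ be the least $a$ with $z\in B_{e,a}$, or $0$ if there is none.

By Proposition \ref{prop:as} in $\mathcal{N}$, there is a system $\A$ such that every $z$ obeying $\A$ is regular and satisfies $c'_e(z)=\tau_0(c'_e(z^-))$ for all $e<d$.
This is again $\mathbf{\Pi}^1_1$, and hence true in $V$.
Let $z$ be a generic branch obeying $\A$.
Then $c'_e$ and $\tilde c_e$ agree at $z$ and at $z^-$, so $w(z)$ is as required.
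\end{proof}

\section{The structure of $\om$-valued and real-valued functions}\label{sec:bqo}

In this section, either all functions are Borel, or we assume $\ADp$.

\subsection{Functions with values in $\om^d$}

Fix $d\geq1$ and $k\in\om$.
We let $\tau\in\om^\om$ act on $\om^d$ coordinatewise.
For $F,G\colon\om^\om\to\om^d$, write $F\sqsubseteq_kG$ if $F=\tau\circ G\circ\theta$ for some $\tau\in[\id\upto k]$ and some continuous $\theta\colon\om^\om\to\om^\om$.
Theorem \ref{thm:discrete} is the case $d=1$, $k=0$ of the following.

\begin{theorem}\label{thm:tuples}
The relation $\sqsubseteq_k$ is a bqo.
\end{theorem}

The outer reduction $\tau$ is not allowed to depend on the input.
We deal with this by combining the Wadge game with a Banach-Mazur game for $\tau$.

\begin{lemma}\label{lem:game}
Suppose that $F\not\sqsubseteq_kG$.
Then there are a dense $G_\delta$ set $O\subseteq\om^\om$ and a Borel map $\Sigma\colon(O\cap[\id\upto k])\times\om^\om\to\om^\om$ such that $\Sigma(\tau,y)(l)$ depends only on $\tau$ and $y\upto l$, and
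\[F(\Sigma(\tau,y))\neq\tau(G(y))\quad\mbox{for all }\tau\mbox{ and }y.\]
\end{lemma}

\begin{proof}
Consider the following game.
In round $l$, Player II plays a string $p_l$, then Player I plays a string $q_l$ and a number $x(l)$, and then II plays a number $y(l)$.
The strings must satisfy $\id\upto k\prec p_0\prec q_0\prec p_1\prec\cdots$.
If $\tau$ is their union, then II wins when $F(x)=\tau(G(y))$.
This game is determined, by Borel determinacy or by $\mathsf{AD}$.

Suppose that II has a winning strategy.
List $\om^{<\om}$ as $\sigma_0=\emptyset,\sigma_1,\dots$, with each string appearing after its proper initial segments.
We define strings $\rho_0\prec\rho_1\prec\cdots$ and positions $\xi_{\sigma_i}$ consistent with the strategy, such that in $\xi_{\sigma_i}$ the numbers played by I form $\sigma_i$, and II has just played the string $\rho_i$.
Let $\rho_0$ be the first move of II.
If $\sigma_i=\sigma\fr a$, continue $\xi_\sigma$ by letting I play $\rho_{i-1}\fr0$ and $a$, which is legal.
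The strategy answers with a number and then with a string, which we call $\rho_i$.
Put $\tau=\bigcup_i\rho_i$.
For each $x\in\om^\om$, the positions $\xi_{x\upto l}$ form a play whose strings have union $\tau$.
If $\theta(x)$ is the sequence of numbers played by II in it, then $\theta$ is continuous and $F=\tau\circ G\circ\theta$, a contradiction.

So I has a winning strategy.
Let $\xi$ be a position consistent with it at which a round is about to begin, and let $q^\xi$ be the last string in $\xi$, or $\id\upto k$ if $\xi$ is empty.
Let $O_\xi$ be the set of $\tau$ such that either $q^\xi\not\prec\tau$, or the strategy answers some legal move $p$ at $\xi$ with a string $q\prec\tau$.
This set is open and dense.
Put $O=\bigcap_\xi O_\xi$.
Given $\tau\in O\cap[\id\upto k]$ and $y\in\om^\om$, let II play in each round $l$ the first string $p$, in a fixed enumeration, whose answer is an initial segment of $\tau$, and then the number $y(l)$.
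The strings of this play have union $\tau$.
Let $\Sigma(\tau,y)$ be the sequence of numbers played by I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Suppose that $X\mapsto F_X$ is bad.
There are only countably many pairs of the form $(F_X,F_{X^-})$.
Apply Lemma \ref{lem:game} to each of them, and let $\Sigma_X$ be the map chosen for $(F_X,F_{X^-})$.
Write the intersection of the resulting dense $G_\delta$ sets as $\bigcap_{l\geq1}D_l$ with each $D_l$ dense and open, and form $\mathcal{P}$ as in Section \ref{sec:coh}.

For $w=(X,\tau_0,\tau_1,\dots)\in\mathcal{P}$, consider the equation
\[x(w)=\Sigma_X(\tau_0,x(w^-)).\]
It determines $x(w)(l)$ from $w$ and $x(w^-)\upto l$.
So, by recursion on $l$, it defines a Borel map $x\colon\mathcal{P}\to\om^\om$.
Put $c(w)=F_X(x(w))\in\om^d$.
By the choice of $\Sigma_X$, for every $w\in\mathcal{P}$ we have
\[c(w)\neq\tau_0(F_{X^-}(x(w^-)))=\tau_0(c(w^-)).\]
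This contradicts Theorem \ref{thm:coh}, applied to the coordinates of $c$.
\end{proof}

\subsection{Real-valued functions}

We first locate $\la$ among the known reducibilities.

\begin{obs}\label{obs:a}
The relation $\la$ is a quasi-order which is strictly finer than both $\lm$ and $\lT$.
It has antichains of every finite size.
\end{obs}

\begin{proof}
Reductions compose, and (A1) says that $f\lm g$.
Suppose that $f\la g$, and let $\theta_n$ and $\delta_n$ satisfy (A2) for $\ep=2^{-n}$.
Then the map $(g(\theta_n(x)))_n\mapsto f(x)$ is well defined and continuous on its domain, so $f\lT g$.

If $f$ and $g$ have finite range and $f\la g$, then (A2) with a small $\ep$ shows that $f=\tau\circ g\circ\theta$ for a map $\tau$ between finite sets.
So $f$ has at most as many values as $g$, and its Baire class is at most that of $g$.
Hence the functions $x\mapsto\min(x(0),i)$ for $i\geq1$ are pairwise inequivalent under $\la$, although, being continuous and nonconstant, they are $\mathbf{m}$- and $\mathbf{T}$-equivalent.
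Likewise, if $h_i$ has exactly $i+1$ values and is of Baire class exactly $n-i$, then $h_1,\dots,h_n$ is an antichain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Fix a bijection $\iota\colon\mathbb{Z}\to\om$.
For rationals $p<q$, let $\ell_{p,q}(t)$ be $0$ if $t\leq p$, $1$ if $t\geq q$, and $2$ otherwise.
To $f$ we assign the countably many functions $F^f_{p,q,n}\colon\om^\om\to\om^3$, for $p<q$ and $n\geq1$, given by
\[F^f_{p,q,n}(x)=\bigl(\ell_{p,q}(f(x)),\ \iota(\lfloor nf(x)\rfloor),\ \iota(\lfloor nf(x)+\tfrac12\rfloor)\bigr).\]

Suppose that $F^f_{p,q,n}\sqsubseteq_3F^g_{r,s,n'}$ via $\tau$ and $\theta$.
Since $\tau$ fixes $0$, $1$ and $2$, the first coordinates give (A1).
If $|g(\theta(x))-g(\theta(y))|<1/(2n')$, then $F^g_{r,s,n'}(\theta(x))$ and $F^g_{r,s,n'}(\theta(y))$ agree in the second or in the third coordinate.
Then $F^f_{p,q,n}(x)$ and $F^f_{p,q,n}(y)$ agree in that coordinate, and so $|f(x)-f(y)|<1/n$.
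Thus (A2) holds for $\ep=1/n$ and $\delta=1/(2n')$.
It follows that $f\la g$ whenever each function assigned to $f$ is $\sqsubseteq_3$-below one assigned to $g$.
By Theorem \ref{thm:tuples} and Observation \ref{obs:dom}, $\la$ is a bqo.

Now assume $\ADp$.
On nonconstant $\{0,1\}$-valued functions, $\la$ is Wadge reducibility, so its height is at least $\Theta$.
On the other hand, if $f\la g$, then $f$ is determined by $g$ and the pair of continuous maps witnessing $f\lT g$.
The outer map extends to a $G_\delta$ domain, so this pair is coded by a real.
Hence $\om^\om$ can be mapped onto $\{f:f\la g\}$, and the rank of $g$ is less than $\Theta$.
\end{proof}

\section{Functions into a convergent sequence}\label{sec:wild}

For a tree $T$ on $2\times\om$ and $s\in\om^{<\om}$, put $T(s)=\{u\in2^{|s|}:(u,s)\in T\}$.
The tree is {\em normal} if $T(s)\subseteq T(t)$ whenever $|s|=|t|$ and $s\leq t$ pointwise.
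A map $\psi\colon\om^{<\om}\to\om^{<\om}$ is {\em Lipschitz} if it preserves length and extension.
One writes $S\leq_{\max}T$ if there is a Lipschitz $\psi$ such that $S(s)\subseteq T(\psi(s))$ for all $s$.

\begin{fact}[Louveau-Rosendal \cite{LR}]\label{fact:LR}
Every analytic quasi-order on a Polish space is Borel reducible to $\leq_{\max}$ on the normal trees.
\end{fact}

In this section we prove the following.

\begin{theorem}\label{thm:max}
To each normal tree $T$ one can assign a nonempty closed set $X_T\subseteq2^\om$ and a Baire-one function $f_T\colon X_T\to\om+1$ so that
\[S\leq_{\max}T\iff f_S\lsw f_T\iff f_S\lw f_T.\]
\end{theorem}

\subsection{The functions $f_T$}

We identify $\om^{\leq\om}$ with $2^\om$ by sending $x$ to $0^{x(0)}10^{x(1)}1\cdots$, followed by $0^\om$ if $x$ is finite.
For a string $\sigma$, the cone $C_\sigma=\{x\in\om^{\leq\om}:\sigma\preceq x\}$ is clopen.
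The cones form a neighborhood base at infinite points.
At a finite point $x$, a neighborhood base is given by the sets
\[O(x,B)=\{x\}\cup\bigcup_{a\geq B}C_{x\fr a}\qquad(B\in\om).\]

Fix an injection $\#\colon\om\times\om^{<\om}\to\om\setminus\{0\}$, and an injection $\nu$ from the disjoint union of $\om$ and $2^{<\om}$ into $\{5,6,\dots\}$.
Fix also a map $e\mapsto n(e)$ from the odd numbers onto $\{5,6,\dots\}$ which takes each value infinitely often.
Put
\[I_T(s)=\{\nu(|s|)\}\cup\{\nu(u):u\in T(s)\}.\]
This set is nonempty, and each of its elements determines $|s|$.
For $n\geq5$ and $1\leq b\leq n$, define
\[\lambda_n(b)=\begin{cases}b-2&\mbox{if }b\in\{3,n\},\\ b-1&\mbox{otherwise.}\end{cases}\]
These maps are an ordered version of the classical antichain of paths with split ends (see \cite{Ding}), in the following sense.

\begin{obs}\label{obs:rigid}
Let $n,m\geq5$, and let $\phi\colon\{1,\dots,n\}\to\{1,\dots,m\}$ be strictly increasing.
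If $\lambda_m(\phi(b))\leq\phi(\lambda_n(b))$ for $2\leq b\leq n$, then $m=n$ and $\phi$ is the identity.
\end{obs}

\begin{proof}
For $2\leq b\leq n$ we have
\[\phi(b)-\lambda_m(\phi(b))\geq\phi(b)-\phi(\lambda_n(b))\geq b-\lambda_n(b).\]
Taking $b=3$ and $b=n$, we see that $\phi(3)=3$, $\phi(n)=m$ and $\phi(n)-\phi(n-2)=2$.
If $3<b<n$, then $3<\phi(b)<m$, so $\phi(b)-\phi(b-1)=1$.
The claim follows.
\end{proof}

Write $2s$ for the result of doubling each entry of $s$.
The set $X_T$ consists of the following points.
\begin{itemize}
\item All finite and infinite sequences of even numbers. These form the {\em spine}.
\item For each $s\in\om^{<\om}$ and each odd $e$ with $n=n(e)\in I_T(s)$, the string $2s\fr e$ and all strings $2s\fr e\fr N\fr r$ with $N\in\om$ and $|r|\leq2Nn$. For fixed $s$ and $e$, these form a {\em gadget of size $n$ at $s$}.
\end{itemize}
A sequence belongs to $X_T$ if and only if all its finite initial segments do, so $X_T$ is closed.

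Let $x$ be in a gadget as above.
If $r$ is absent or empty, then $x$ has {\em phase} $0$.
Otherwise its phase is the number $b\in\{1,\dots,n\}$ with $2N(b-1)<|r|\leq2Nb$.
Put $x^{[0]}=2s$ and, for $1\leq i\leq b$, let $x^{[i]}$ be the shortest initial segment of $x$ of phase $i$.
We define
\[
f_T(x)=\begin{cases}
\infty&\mbox{if $x$ is on the spine,}\\
0&\mbox{if $x$ has phase $0$,}\\
\#(b,x^{[\lambda_n(b)]})&\mbox{if $x$ has phase $b\geq1$ and $|r|$ is odd,}\\
\infty&\mbox{if $x$ has phase $b\geq1$ and $|r|$ is even.}
\end{cases}
\]
Thus, during phase $b$, the function alternates $N$ times between $\infty$ and a number which records the beginning of an earlier phase.
The spine is closed, $f_T$ is constant on it, and the rest of $X_T$ is countable.
Hence $f_T$ is Baire-one.

\subsection{From Lipschitz maps to reductions}

\begin{lemma}\label{lem:easy}
If $S\leq_{\max}T$, then $f_S\lsw f_T$.
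\end{lemma}

\begin{proof}
Let $\psi$ witness $S\leq_{\max}T$.
Since $T$ is normal, we may increase $\psi$ pointwise so that, for each $s$, the last entry of $\psi(s\fr a)$ is strictly increasing in $a$.
Then $\psi$ is injective, and this last entry is at least $a$.
Put
\[\theta(2s)=2\psi(s)\quad\mbox{and}\quad\theta(2s\fr e\fr\sigma)=2\psi(s)\fr e\fr\sigma\quad(e\mbox{ odd}),\]
and extend $\theta$ to infinite points by taking unions.
As $I_S(s)\subseteq I_T(\psi(s))$, this defines an injection $\theta\colon X_S\to X_T$.
It preserves length and extension, and maps $O(x,B)\cap X_S$ into $O(\theta(x),B)$ for finite $x$.
So $\theta$ is continuous.

Moreover, $\theta$ preserves phases and $\theta(x)^{[i]}=\theta(x^{[i]})$.
Define $\tau$ on the range of $f_T\circ\theta$ by $\tau(0)=0$, $\tau(\infty)=\infty$ and $\tau(\#(b,\theta(\sigma)))=\#(b,\sigma)$.
Then $f_S=\tau\circ f_T\circ\theta$.
Since $\tau$ is injective and fixes $\infty$, it is continuous.
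\end{proof}

\subsection{From reductions to Lipschitz maps}

Suppose that $f_S\lw f_T$ via $\theta$ and $K$.
The key point is that a gadget can only be simulated by a gadget of the same size.

\begin{lemma}\label{lem:key}
If $n\in I_S(s)$, then there is $t\in\om^{|s|}$ such that $2t\preceq\theta(2s)$ and $n\in I_T(t)$.
\end{lemma}

\begin{proof}
Starting from $x_0=2s$ and appending one entry at a time, we will choose strings $x_0\prec x_1\prec\cdots$ which run through a gadget of size $n$ at $s$.
Write $y_k=\theta(x_k)$ and $w_k=f_T(y_k)$, so that $f_S(x_k)=K(x_k,w_k)$.
Define a neighborhood $V_k$ of $f_S(x_k)$ as follows.
If $f_S(x_k)\in\om$, let $V_k=\{f_S(x_k)\}$.
If $f_S(x_k)=\infty$, let $V_k$ be the complement of the finite set
\[\{0\}\cup\{\#(b,\sigma):b\leq n,\ \sigma\preceq x_k\}.\]
If the entry appended to $x_k$ is large enough, then the following hold for all $k'>k$, however the later entries are chosen.
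\begin{enumerate}
\item If $y_k$ is finite, then $y_k\preceq y_{k'}$. If $y_k$ is infinite, then $y_k\upto|s|\preceq y_{k'}$.
\item If $w_{k'}=w_k$, then $f_S(x_{k'})\in V_k$.
\item If $w_k=\infty$ and $w_{k'}=\#(b,\sigma)$ with $y_k\prec\sigma\preceq y_{k'}$, then $f_S(x_{k'})\in V_k$.
\end{enumerate}
Indeed, take neighborhoods $U$ of $x_k$ and $W$ of $w_k$ such that $K$ maps the part of $U\times W$ in its domain into $V_k$.
If $w_k=\infty$, then $W$ is cofinite, so there is $B$ such that $\#(b,\sigma)\in W$ whenever $\sigma$ has an entry $\geq B$; otherwise let $B=0$.
Shrink $U$ so that $\theta$ maps it into $O(y_k,B)$ if $y_k$ is finite, and into $C_{y_k\upto|s|}$ if $y_k$ is infinite.
When the next entry is large enough, all later $x_{k'}$ lie in $U$, and (1)--(3) follow.
We always choose the entries this large.

Let $x_1=x_0\fr e$, where $e$ is odd and $n(e)=n$.
Then $y_1$ lies in a gadget.
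If $y_0$ does, this follows from (1).
Otherwise $w_0=\infty$; since $f_S(x_1)=0\notin V_0$, we get $w_1\neq\infty$ from (2), so $y_1$ is not on the spine.
Say that $y_1$ lies in a gadget of size $m$ at $t$.
Now let $x_2=x_1\fr N$ with $N>m$, and append $2Nn$ further entries.
Let $x$ be the last string, and $y=\theta(x)$.
By (1), the strings $y_1\preceq y_2\preceq\cdots\preceq y$ lie in the same gadget, and their phase changes at most $m$ times.
For $1\leq b\leq n$, and for $b'$ between $1$ and the phase of $y$, put
\[v_b=\#(b,x^{[\lambda_n(b)]}),\qquad v'_{b'}=\#(b',y^{[\lambda_m(b')]}).\]

The strings $x_k$ of phase $b$ split into $N$ consecutive pairs $x_k,x_{k+1}$ with $f_S(x_k)=v_b$ and $f_S(x_{k+1})=\infty$.
Since $N>m$, there is such a pair, say with $k=k_b$, for which $y_k$ and $y_{k+1}$ have the same phase $\phi(b)$.
By (2), $w_{k_b}\neq w_{k_b+1}$.
Hence $\phi(b)\geq1$ and $\{w_{k_b},w_{k_b+1}\}=\{v'_{\phi(b)},\infty\}$.
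We claim that
\begin{equation}\label{eq:orient}
w_{k_b}=v'_{\phi(b)}\quad\mbox{and}\quad w_{k_b+1}=\infty.
\end{equation}
Suppose that $b<n$ and $w_{k_b}=\infty$.
We have $w_{k'}=\infty$ for some $k'\in\{k_{b+1},k_{b+1}+1\}$, so $f_S(x_{k'})=v_b$ by (2).
But $f_S(x_{k'})$ is $v_{b+1}$ or $\infty$, a contradiction.
This proves (\ref{eq:orient}) for $b<n$.
For $b=n$, put $k=k_{n-1}+1$.
Then $w_k=f_S(x_k)=\infty$ and $v_n\notin V_k$, so $w_{k_n}\neq\infty$ by (2).
This proves the claim.

The map $\phi$ is nondecreasing.
If $\phi(b)=\phi(b+1)$, then (\ref{eq:orient}) and (2) give $v_b=v_{b+1}$, which is false.
So $\phi$ is strictly increasing.
Next let $2\leq b\leq n$, and put $i=\lambda_n(b)\geq1$ and $k=k_i+1$.
Then $k<k_b$ and $w_k=f_S(x_k)=\infty$.
Since $x^{[i]}\preceq x_k$, we have $f_S(x_{k_b})=v_b\notin V_k$.
By (\ref{eq:orient}), $w_{k_b}=\#(\phi(b),\sigma)$ for the initial segment $\sigma=y^{[\lambda_m(\phi(b))]}$ of $y_{k_b}$.
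By (3), $\sigma$ does not properly extend $y_k$.
Therefore $\sigma\preceq y_k$, and comparing phases gives
\[\lambda_m(\phi(b))\leq\phi(i)=\phi(\lambda_n(b)).\]
By Observation \ref{obs:rigid}, $m=n$ and $\phi$ is the identity.
In particular $n\in I_T(t)$, and so $|t|=|s|$.

It remains to show that $2t\preceq y_0$.
If $y_0$ is infinite, this follows from (1) and $2t\preceq y_1$.
If $y_0$ is finite, then $y_0$ and $2t$ are both initial segments of $y_1$.
Suppose that $y_0\prec2t$.
Then $y_0$ is on the spine, so $w_0=\infty$.
As $w_{k_1}=v'_1=\#(1,2t)$, condition (3) gives $v_1=\#(1,x_0)\in V_0$, contrary to the definition of $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By Lemma \ref{lem:easy}, it suffices to derive $S\leq_{\max}T$ from $f_S\lw f_T$.
We define by recursion strings $s^*$ and $\psi(s)$ of length $|s|$, with $s\leq s^*$ pointwise.
Let $\emptyset^*=\emptyset$.
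Given $s^*$, since $I_S(s^*)\neq\emptyset$, Lemma \ref{lem:key} shows that there is a unique $\psi(s)\in\om^{|s|}$ with $2\psi(s)\preceq\theta(2s^*)$, and that $I_S(s^*)\subseteq I_T(\psi(s))$.
By continuity of $\theta$, we have $2\psi(s)\preceq\theta(2(s^*\fr a'))$ for all large $a'$.
Put $(s\fr a)^*=s^*\fr a'$ for such an $a'\geq a$.
Then $\psi$ is Lipschitz, and the normality of $S$ gives $S(s)\subseteq S(s^*)\subseteq T(\psi(s))$.
\end{proof}

Theorem \ref{thm:wild} now follows from Fact \ref{fact:LR} and Theorem \ref{thm:max}, by composing each $f_T$ with a retraction of $2^\om$ onto $X_T$.

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
A discrete separable space is countable, so (1) implies (2) by Theorem \ref{thm:discrete}.
Clearly (2) implies (3) and (4).
If $Y$ is not discrete, then it contains a copy of $\om+1$.
By Theorem \ref{thm:wild}, the inclusion order on the subsets of $\om$ embeds into the Baire-one functions from $\om^\om$ to $Y$, and so both (3) and (4) fail.
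\end{proof}

\end{document}
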